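\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}

\begin{document}

\title{Lifshitz Black Holes in Three Dimensions for Arbitrary $z>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that three-dimensional New Massive Gravity has static,
asymptotically Lifshitz vacuum black holes for every dynamical exponent
$z>1$ at which it has a Lifshitz vacuum. In this range only the case $z=3$
was known. On an interval of exponents that contains $z=3$, there is a
continuous family of black holes for each horizon radius, so the known
solution is not unique. The proof is analytic and uses no numerical input.
\end{abstract}

\maketitle

Many quantum critical systems are invariant under a rescaling that treats
time and space differently, $t\mapsto b^{z}t$, $x\mapsto bx$. In
Ref.~\cite{Kachru} it was proposed to describe them holographically by
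means of Lifshitz spacetimes, which in three dimensions read
\begin{equation}
ds^2=-\frac{r^{2z}}{l^{2z}}dt^2+\frac{l^2}{r^2}dr^2+\frac{r^2}{l^2}dx^2 .
\label{lif}
\end{equation}
Thermal states correspond to black holes that approach (\ref{lif}) at large
$r$. A basic question about any theory with such vacua is therefore for
which exponents $z$ these black holes exist.

One of the simplest examples is New Massive Gravity (NMG) \cite{NMG}, where
no matter fields are needed. Ay\'on-Beato, Garbarz, Giribet and Hassa\"ine
\cite{AGGH} showed that it has the vacua (\ref{lif}) for generic $z$, and
found a black hole at $z=3$. Apart from the asymptotically AdS solutions
\cite{BTZ,NMGII,OTT}, this is to our knowledge the only static Lifshitz
black hole known in the theory. Other exponents have been reached by adding
matter \cite{CHO}, by changing the field equations \cite{EMG}, or in higher
dimensions \cite{AGGH2}. Ay\'on-Beato, Hassa\"ine and Ju\'arez-Aubry
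\cite{AHJ} proved that $z=1$ and $z=3$ are the only possibilities among
static metrics of Kerr--Schild form. Their result has been taken as evidence
that no other exponent occurs; see for instance \cite{GL}.

The main result of this letter is that, outside the Kerr--Schild class,
black holes exist for every $z>1$ allowed by the theory. We also show that
they are not unique at $z=3$.

We obtain the solutions by shooting from the horizon. This method was used
to prove the existence of Einstein--Yang--Mills black holes in
\cite{SWY,BFM}, and to find Lifshitz black holes of other theories
numerically in \cite{DT,BBP,LPPV}. In particular, L\"u, Pang, Pope and
V\'azquez-Poritz \cite{LPPV} observed in four-dimensional Einstein--Weyl
gravity that Lifshitz black holes lie at the edge of a family of AdS ones.
We will prove that this mechanism operates in NMG for $z<(3+\sqrt5)/2$.
Larger exponents need different arguments.

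The action of NMG is
\begin{equation}
S=\frac1{16\pi G}\int d^3x\sqrt{-g}\left[R-2\lambda-\frac1{m^2}
\left(R_{\mu\nu}R^{\mu\nu}-\frac38R^2\right)\right],
\label{action}
\end{equation}
and we write its field equations as ${\cal E}_{\mu\nu}=G_{\mu\nu}+\lambda
g_{\mu\nu}-K_{\mu\nu}/(2m^2)=0$. The metric (\ref{lif}) with $z\neq1$ is a
solution when \cite{AGGH}
\begin{equation}
m^2l^2=-\tfrac12(z^2-3z+1),\qquad \lambda l^2=-\tfrac12(z^2+z+1).
\label{couplings}
\end{equation}
The only value $z>1$ that is excluded is $z_0=(3+\sqrt5)/2\approx2.62$,
where $m^2=0$ and (\ref{action}) is undefined. We adopt the definition of a
Lifshitz black hole given in \cite{AGGH}, and prove the following statement.

\medskip\noindent
\emph{Let $z>1$, $z\neq z_0$, and $r_+>0$. Then NMG with the couplings
(\ref{couplings}) has a vacuum solution
\begin{equation}
ds^2=-\frac{r^{2z}}{l^{2z}}F(r)dt^2+\frac{l^2}{r^2}H(r)dr^2+r^2d\phi^2
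\label{bh}
\end{equation}
such that $F$ and $1/H$ are analytic for $r\ge r_+$, have a simple zero at
$r_+$, are positive for $r>r_+$, and equal $1+O(r^{-\epsilon})$ at infinity
for some $\epsilon>0$. If $z_0<z\le(7+\sqrt{33})/4\approx3.19$, there is a
one-parameter family of such solutions with the same $r_+$, no two of which
are isometric.}
\medskip

We begin by reducing the field equations to a three-dimensional flow. Choose
units in which $l^2=z$ and define
\[
\kappa=z+z^{-1}-3,\qquad\text{so that}\qquad 2m^2=-\kappa,\quad
2\lambda=-\kappa-4 .
\]
The exponents $1$, $z_0$, $3$, $(7+\sqrt{33})/4$ and $2+\sqrt3$ correspond
to $\kappa=-1$, $0$, $\frac13$, $\frac12$ and $1$. Write the metric as
$-N^2dt^2+d\rho^2+r^2d\phi^2$, denote $d/d\rho$ by a prime, and set
\begin{gather*}
V=Nr,\qquad \sigma=\frac{N'}N+\frac{r'}r,\qquad
\delta=\frac{N'}N-\frac{r'}r,\qquad
C=\frac{N'r'}{Nr}=\frac{\sigma^2-\delta^2}4,\\
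D=\frac{N''}N-\frac{r''}r=\delta'+\sigma\delta,\qquad
2X=\frac{N''}N+\frac{r''}r-C-\kappa,\qquad P=D-\tfrac12\sigma\delta,\\
Z=C-\kappa,\qquad A=Z^2+4\kappa,\qquad B=Z+2\kappa,\qquad
j=2\delta(X-C)-2D'.
\end{gather*}
Up to a constant factor and a total derivative, the Lagrangian is
\[
V\left[P^2-\tfrac1{48}\sigma^4+\tfrac18\sigma^2\delta^2+\tfrac5{16}\delta^4
+2\kappa C+\kappa(\kappa+4)\right].
\]
Restoring $g_{\rho\rho}$ and varying, we find
\begin{equation}
4m^2{\cal E}^\mu{}_\mu=4XZ+Z^2-D^2+12\kappa,\quad
4m^2{\cal E}^\rho{}_\rho=A-B\delta^2-D\delta'-\delta j,\quad
2m^2({\cal E}^\phi{}_\phi-{\cal E}^t{}_t)=j'+\sigma j .
\label{eom}
\end{equation}
The constant $Vj$ is the scaling charge used in \cite{BBP,LPPV,Hyun}. As a
check, the solution of \cite{AGGH} has $X=1$, $Z=\frac23\xi^2$, $D=2+Z$ and
$j/\delta=\frac43(1-\xi^2)^2/(1+\xi^2)$ with $\xi=\tanh(\rho/\sqrt3)$, and
all three expressions vanish on it.

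For $\sigma>0$ the last two equations imply the first, by the Bianchi
identity. They are equivalent to
\begin{gather}
\delta'=P-\tfrac12\sigma\delta,\qquad
2P'=-\sigma P+\delta\left(Z+\tfrac32\delta^2\right)-j,\qquad j'=-\sigma j,
\label{flow}\\
P^2=Z^2+4\kappa-\kappa\delta^2+\tfrac14\delta^4-\delta j,\qquad
\sigma^2=\delta^2+4C .
\label{con}
\end{gather}
This is an analytic flow in $(\delta,P,j)$ on each of the two sheets $Z>0$
and $Z<0$. The sheets meet along a fold at $Z=0$, where the curvature $X$
generically diverges.

The proof rests on a few identities, which we collect here. Let
\[
\theta=\frac\delta\sigma,\quad y=\theta D,\quad \chi=\frac j\delta,\quad
h=\frac{Z'}\sigma,\quad e=Zh,\quad E=ZZ',\quad
w=\frac{D^2-A}4=XZ+2\kappa .
\]
Note that $1-\theta^2=4C/\sigma^2$. The definitions and the trace equation
give
\begin{equation}
h=X-\tfrac12(Z+y),\qquad D^2=3A+2Zy+4e,\qquad w=e+\tfrac12(A+Zy).
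\label{alg}
\end{equation}
The radial equation can be written in either of the forms
\begin{equation}
D\delta'=A-(B+\chi)\delta^2,\qquad y=\theta^2(B+\chi)+\frac{4w}{\sigma^2}.
\label{rad}
\end{equation}
When $C>0$, the second form says that $y$ is a convex combination of
$B+\chi$ and $w/C$. We also have $(V\delta)'=VD$, $\chi'=-\chi D/\delta$ and
$\sigma'=2h+y-\delta^2$. Eliminating $j$ from $D'$ with (\ref{rad}), and
then differentiating in turn $w=(D^2-A)/4$, $\sigma y=\delta D$,
$w=XZ+2\kappa$ and $e=Z[X-(Z+y)/2]$, we obtain
\begin{gather}
D'=\delta\left(X-\tfrac12Z\right)-\tfrac12\sigma D+\frac{2w}\delta,\qquad
w'=\tfrac12\delta DX+\frac{wD}\delta-\tfrac32\sigma w,\label{Dw}\\
\sigma y'=D^2-y^2+2w-6Cy+h(\delta^2-2y),\label{yp}\\
\sigma ZX'=y\,[w-C(B+\chi)]-\sigma^2h(h+Z),\label{Xp}\\
\sigma e'=Y-(2\sigma^2-2y+Z-2\kappa)e,\qquad
Y\equiv y\,[2\kappa(1-\kappa)-C\chi]+Z(y^2+Zy-2A).\label{ep}
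\end{gather}
An equivalent form of the last equation is
\begin{equation}
E'=-3\sigma E+2Zh^2+W,\qquad
W\equiv Y+3e(y+B)=w\left(\frac D\theta+2\kappa-Z\right)+2ey+\tfrac12Zy^2
-\left(\tfrac92Z+4\kappa\right)A .
\label{Ep}
\end{equation}
Finally, at a point where $j=\delta'=0$ and $Z\ne0$,
\begin{equation}
A=B\delta^2,\qquad B(\delta^2-B)=4\kappa(1-C),\qquad
2P'=\delta(\delta^2-B),\qquad
\delta''=\frac{\delta(\delta^2-B)(2Z-\delta^2)}{4Z}.
\label{turn}
\end{equation}

Let us now describe the two ends of a black hole orbit. We will twice use
the strong unstable manifold theorem in the following form. Suppose that a
fixed point of an analytic vector field has one simple positive eigenvalue,
and that the other eigenvalues are non-positive. Then the orbits that tend
to it exponentially in the past form an analytic curve, which is tangent to
the corresponding eigenvector and depends continuously on parameters.

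Near the horizon we use $s=\sigma^{-2}$, $Z$ and $D$ as coordinates and
$\ln V$ as time. With $\theta=\sqrt{1-4Cs}$, the flow is
\[
\dot s=2s\,[1-s(2X-Z+4C)],\qquad \dot Z=h,\qquad
\dot D=\theta h-2CsD+2sw/\theta .
\]
It has a curve of fixed points $s=h=0$. We label them by the value $a>0$ of
$X$, in terms of which
\begin{equation}
Z_h=\frac{a^2-3\kappa}{2a},\qquad D_h=\frac{3(a^2+\kappa)}{2a},\qquad
w_h=\frac{a^2+\kappa}2,\qquad
\chi_h=2(a-C_h)=a+\frac{3\kappa}a-2\kappa .
\label{hor}
\end{equation}
For $Z_h\ne0$ the eigenvalues are $2,0,-2$. Hence there is an orbit on which
$Z$ and $D$ are analytic in $s$ and continuous in $a$. On it, $1/\sigma$ is
an odd analytic function of $\rho$ with unit slope at $\rho=0$. Thus $N$ is
odd, $r=r_+(1+\frac12C_h\rho^2+\dots)$ is even, and $\rho=0$ is a regular
non-degenerate horizon. The radius $r_+$ is a free constant of integration.
By (\ref{ep}), $e=\frac14Y_h\rho^2+O(\rho^4)$.

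At the other end, (\ref{turn}) shows that the only fixed point of
(\ref{flow}) with $\delta>0$ is
\[
L:\qquad j=0,\quad C=1,\quad \delta^2=1+\kappa,\quad \sigma^2=5+\kappa .
\]
This is the vacuum (\ref{lif}). For $\kappa\neq1$, its eigenvalues are
$-\sigma$ and the roots of $\nu^2+\sigma\nu+2\kappa(1+\kappa)/(1-\kappa)$.
It is therefore a hyperbolic sink for $0<\kappa<1$, and a hyperbolic saddle
for $-1<\kappa<0$ and for $\kappa>1$.

It suffices to find an analytic horizon orbit that has $C>0$ for all
$\rho\ge0$, and on which $\sigma$ and $\delta$ tend exponentially to their
values at $L$. Indeed, $r$ is then increasing, while $lr'/r$ and $N/r^z$
converge exponentially in $\rho$, so a rescaling of $t$ gives (\ref{bh}).
For $\kappa\neq1$, convergence to $L$ is automatically exponential.

When $L$ is a sink there is a simple criterion for convergence:
\begin{equation}
\text{if $0<\kappa<1$, an orbit that stays bounded with $\delta>0$ and
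$\inf Z>0$ converges to $L$.}
\label{crit}
\end{equation}
To see this, note that $\sigma$ is bounded below, so the $\omega$-limit set
$\Omega$ of the orbit lies in $j=0$. There the sheet $Z>0$ consists of two
simply connected regions of the $(\delta,P)$ plane, and the vector field
(\ref{flow}) divided by $\sigma$ has divergence $-1$. There are thus no
closed orbits, and by the Poincar\'e--Bendixson theorem $\Omega$ contains a
fixed point. That point is the sink $L$, which proves (\ref{crit}).

We treat in turn the ranges $-1<\kappa<0$, $0<\kappa\le\frac12$ and
$\kappa\ge\frac12$.

\medskip
\emph{Consider first $-1<\kappa<0$}, that is, $1<z<z_0$, and put
$k=-\kappa$. Here the flow also has an AdS fixed point, $\delta=P=j=0$,
$Z=2\sqrt k$, at which $C<1$. Its eigenvalues $-\sigma$ and
$-\sigma/2\pm k^{1/4}$ are negative, so it is a sink. Let
$a_0=\sqrt{k^2+3k}-k\in(\sqrt k,1)$ be the zero of $\chi_h$, and let $a_1$
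be the larger root of $C_h=1$. We take $a\in[a_0,a_1]$. Then $\chi>0$ unless
$a=a_0$, and $C_h<1$ unless $a=a_1$.

These orbits satisfy $Z\ge\sqrt{3k}$, and hence $C>0$. This is because
$Z_h\geq\sqrt{3k}$, while $4e=(D-\theta Z)^2+12k-(3+\theta^2)Z^2$ is
positive for $k<Z<\sqrt{3k}$. The functions $w$, $\delta$ and $D$ are
initially positive and remain so. As long as they are, we have $X>0$,
$w'\ge-\frac32\sigma w$ and $(V\delta)'>0$, while at $D=0$ Eq.~(\ref{Dw})
would give $D'=w(3\delta/Z+2/\delta)>0$. Moreover, $4e\ge D^2/2-5Z^2$ implies
\[
(\delta-Z)'\le D-\sigma\left(\delta+\frac{D^2}{8Z}-\frac{5Z}4\right),
\]
which is negative for large $\delta$ if $C\le1$. Therefore, away from the
horizon, an orbit is bounded for as long as $C\le1$.

On the surface $C=1$ we have $A=B^2$ and $0<B<Z=2-B$. Equations (\ref{alg}),
(\ref{rad}) and (\ref{Ep}) become
\begin{gather}
(y-B)\left[1-\tfrac12(1-\theta^2)Z\right]=\theta^2\chi+(1-\theta^2)e,\qquad
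X=1+h+\tfrac12(y-B),\label{C1}\\
Y|_{e=0}=\tfrac12(y-B)\left[Z(y+2B)-3B^3/y\right].\nonumber
\end{gather}
If $\chi>0$ and $e=0$, then $y>B$ and $Y>0$, so $C$ has a strict local
minimum. It follows that an orbit with $a>a_0$ that reaches $C=1$ goes on to
$C>1$. In particular, the orbit $a=a_1$ does so at once.

The orbit $a=a_0$, in contrast, never reaches $C=1$. It has $\chi=0$ and
starts at $X=C=a_0<1$. Suppose that $X$ reaches $1$ while $\zeta=1-C>0$.
There $w=B>0$, $y=B(1+4\zeta/\sigma^2)$ and $h=\zeta(1-2B/\sigma^2)$, so
(\ref{Xp}) gives
\[
\sigma ZX'=\zeta\left[yB-(\sigma^2-2B)(h+Z)\right].
\]
Since $B<C<Z$, we have $y<1$, $\sigma^2>4B$ and $h+Z>\frac12\zeta+C>\frac12$.
Thus $X'<0$, a contradiction. At a first point with $C=1$ we would
therefore have $X\le1$ and $e\ge0$. By (\ref{C1}) this forces $e=0$ and
$y=B$. These conditions describe the fixed point $L$, which cannot be
reached at finite $\rho$.

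Consider now the values of $a$ for which $C$ exceeds $1$ somewhere, and
those for which $C<1$ always and the orbit tends to AdS. These two sets are
disjoint and open in $[a_0,a_1]$, and the first contains $a_1$ but not
$a_0$. Hence some $a$ belongs to neither. Its orbit is bounded, and its
limit set $\Omega$ lies in $j=0$, $C\le1$. Since $\Omega$ cannot contain the
AdS sink, $\delta>0$ on $\Omega$.

We claim that also $B>0$ on $\Omega$. Otherwise, at the minimum of $Z$ on
$\Omega$ we would have $e=0$, $B\le0$, $A<0$ and $w>0$. Then (\ref{rad})
gives $y\le w/C$, that is, $By\le A$. Also $y^2\le D^2<2Zy$ gives $y<2Z$.
Hence $A\ge2ZB$, contradicting
\[
2ZB-A=B^2+4k(1-k)>0 .
\]
The same inequality now shows that $2Z>\delta^2$ at the extrema of $\delta$
on $\Omega$. At the minimum, $\delta''\ge0$ and (\ref{turn}) force $C=1$ and
$\delta^2=1+\kappa$. At the maximum, (\ref{turn}) gives $\delta^2\le
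B\le1+\kappa$. So $\delta$ is constant on $\Omega$, and $\Omega=\{L\}$. This
settles the first range.

\medskip
\emph{Next, let $0<\kappa\le\frac12$.} We will show that every sufficiently
large $a$ gives a black hole. All these orbits have $\chi>0$.

We first construct a trapping region. The minimum $x_m$ of $A/B$ over
$Z\ge0$ is the positive root of $x^2+8\kappa x-16\kappa$. It exceeds
$4\kappa/(2-\kappa)$, because $3\kappa^2-9\kappa+4>0$. Consequently
$(3-\kappa)x^2+4\kappa x>16\kappa$ at $x=x_m$, and hence for all
$x\ge\delta_0^2$, for some $\delta_0^2<x_m$. With $x=\delta^2$, this
inequality says that the larger root of
$D^2-\sigma\delta D+2\kappa\delta^2-4\kappa$ exceeds $\sqrt{12\kappa}$ when
$Z=0$. By (\ref{alg}) and (\ref{rad}), this means that $e>0$ when
$Z=\chi=0$, $P>0$ and $\delta\ge\delta_0$. Since $D\to\infty$ as
$\delta\to\infty$, the same holds for small $Z$ and $\chi$. For small $Z_0$
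and $\chi_0\le1$, the region
\begin{equation}
Z>Z_0,\qquad\delta>\delta_0,\qquad P>0,\qquad 0<\chi<\chi_0
\label{trap}
\end{equation}
is therefore forward invariant. Indeed, $e>0$ at $Z=Z_0$; $\delta'>0$ at
$\delta=\delta_0$, by (\ref{rad}); $\chi$ decreases; and $P$ cannot vanish,
because
\begin{equation}
P^2=\left(\tfrac12\delta^2-\kappa-\chi\right)^2+A-(\kappa+\chi)^2,\qquad
A>(\kappa+\chi)^2 .
\label{Psq}
\end{equation}

We now follow an orbit with large $a$. If $\sigma,\delta$ are measured in
units of $\sqrt a$, and $Z,D,X$ in units of $a$, then $\kappa$ enters the
equations only through $\kappa/a$ and $\kappa/a^2$. The rescaled horizon
orbit thus has a regular limit as $a\to\infty$, with $Z_h/a\to\frac12$. At
$\rho$ equal to a small fixed multiple of $a^{-1/2}$, we therefore have
$Z>a/4$ and
\begin{equation}
D>0,\qquad\delta>\delta_0,\qquad \Xi\equiv2Z'+\sigma Z>0,\qquad
j\le c\,a^{-1/2}Z^2,
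\label{large}
\end{equation}
with $c$ independent of $a$.

These inequalities persist while $Z\ge Z_1$, where $Z_1\ge8$ is a large
constant independent of $a$. First, $\Xi=\sigma(2X-y)\ge0$ implies
$D^2>Z^2+2Zy$, so $D$ cannot vanish. Second, $\Xi\ge0$ makes $Z^2/j$
non-decreasing. Third, $D\delta'=A-B\delta_0^2-\delta_0j>0$ at
$\delta=\delta_0$. Finally, at $\Xi=0$, Eq.~(\ref{Ep}) gives
\[
Z\Xi'=\delta^2Z^2+Zy^2+2\kappa Zy+\frac{4\kappa(Z^2+12\kappa)}y
-20\kappa Z-24\kappa^2 ,
\]
which is positive for large $Z$ because $y^2+4\kappa Z/y\ge3(2\kappa
Z)^{2/3}$.

If the orbit ever comes down to $Z=Z_1$, it has $\chi<\chi_0$ there, for $a$
large. It also has $P>0$. Otherwise (\ref{Psq}) and
$\frac12\sigma\delta\le\frac12\delta^2+C$ would give $D\le B+\chi\le Z+2$.
Together with $D^2>Z^2+2Zy$, this implies $y<3$ and
$\delta^2=4Cy^2/(D^2-y^2)<2y$, which means $P>0$ after all. So the orbit
either stays above $Z_1$ or enters (\ref{trap}). In both cases $Z>Z_0$,
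$\delta>\delta_0$ and $D>0$ from then on.

It remains to bound the orbit from above. Take $Z_2$ large and let $x_2$ be
the value of $A/B$ at $Z_2$, so that $A/B\le x_2$ on $[0,Z_2]$ and
$x_2<B(Z_2)$. The orbit cannot leave the rectangle $\delta^2\le x_2$, $Z\le
Z_2$. On the side $\delta^2=x_2$, Eq.~(\ref{rad}) gives $\delta'<0$. On the
side $Z=Z_2$, suppose that $e\ge0$. Then (\ref{alg}) and the second form of
(\ref{rad}) give
\[
y>\frac{B(2x_2+\delta^2)}{2B+\delta^2}\ge x_2\ge\delta^2 .
\]
Hence $D\delta'=\sigma^2y(y-\delta^2)/\delta^2>B(x_2-\delta^2)$, which
contradicts the first form. The orbit is therefore bounded, and by
(\ref{crit}) it converges to $L$.

The scalar curvature at the horizon is $R_h=-6(a+\kappa-\kappa/a)$, which is
strictly monotonic in $a$. So these black holes are pairwise non-isometric.
At $z=3$ they also differ from the solution of \cite{AGGH}, which has $a=1$.

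\medskip
\emph{Finally, let $\kappa\ge\frac12$.} We now start on the sheet $Z<0$,
taking $0<a<\sqrt{3\kappa}$. On this sheet $w$, $D$ and $\delta$ stay
positive. Indeed, $D^2=A+4w\ge4\kappa$ while $w\geq0$, and at $w=0$ we would
have $X=-2\kappa/Z>0$ and $w'>0$. In particular, $|\chi|$ does not increase.
Near the fold we use the coordinates $(Z,e,\sigma)$ and multiply the flow by
$Z/\sigma$. This gives the analytic vector field
\begin{equation}
\Big(e,\ \ \frac Z{\sigma^2}\left[Y-(2\sigma^2-2y+Z-2\kappa)e\right],\ \
\frac{2e+Z(y-\delta^2)}\sigma\Big).
\label{desing}
\end{equation}

Let $I_-$ be the set of $a$ for which $C$ is negative somewhere before the
orbit reaches the fold. Let $I_+$ be the set of $a$ for which the orbit
keeps $C>0$ and reaches the fold at finite $\rho$ with $e<0$. These sets are
disjoint. They are open, in the case of $I_+$ because (\ref{desing}) is
transverse to the fold where $e\ne0$. Small values of $a$ have $C_h<0$ and
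belong to $I_-$.

Values of $a$ close to $\sqrt{3\kappa}$ belong to $I_+$. In this limit
$Z_h\to0$ and $Y_h\to2\kappa D_h(1-\sqrt{3\kappa})<0$, so initially $e<0$.
As long as $e\le0$ and $Z<0$, we have $Z\ge Z_h$ and $D^2\le3A$. It follows
that $(1/\delta)'=1+O(\delta^{-2})$, and hence $\sigma=1/\rho+O(\rho)$,
$\chi=\chi_h+O(\rho^2)$ and $y=B+\chi+O(\rho^2)$, uniformly in $a$. Thus
$Y\le-c<0$ on an interval of $\rho$ that does not depend on $a$. There
(\ref{Ep}) gives $E'\le-3\sigma E-c$, and so $E\le-c\rho/5$. Since
$(Z^2)'=2E$, the orbit hits the fold at $\rho=O(|Z_h|)$, with $e<0$.

By connectedness, some $a$ lies in neither $I_-$ nor $I_+$. We fix this value
and show that it gives a black hole.

Its orbit has $C\ge0$, and in fact $C>0$, including at the horizon. At a
zero of $C$ we would have $e=0$ and $\theta=1$, so that
\[
y=2\sqrt{\kappa^2+3\kappa}-\kappa<\kappa+3,\qquad
Y=\tfrac13\kappa y(6+\kappa-y)>0 ,
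\]
and $C$ would become negative immediately afterwards. Next, $\delta$ is
bounded away from zero, because $\delta'=D-\sigma\delta$ with
$D\ge2\sqrt\kappa$ and $\sigma^2\le\delta^2+4\kappa$. Also $\delta'$ is
bounded above, because (\ref{con}) gives $|P|\le\frac12\delta^2+{\rm
const}$, while $\sigma\ge\delta$. There are thus two alternatives. Either
$Z<0$ for all $\rho$, or the orbit reaches the fold at a finite $\rho_1$
with $e=0$.

The first alternative requires $\kappa\ge1$, and then leads to $L$. In this
case $j$ and $\chi$ tend to zero exponentially, and since $B\ge\kappa$,
Eq.~(\ref{rad}) shows that $\delta$ is bounded. By the Arzel\`a--Ascoli
theorem, the limit set $\Omega$ is a compact union of complete solutions of
(\ref{flow}) with $j=0$, $-\kappa\le Z\le0$ and $(Z^2)'=2\sigma e$. At an
extremum of $\delta$ on $\Omega$ we have $\delta^2=A/B$. If $Z=0$ there, then
$e=1-\kappa$, and this must vanish because $Z^2$ is at a minimum; so
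$\kappa=C=1$. If $Z<0$ there, then by (\ref{turn}) $\delta''$ has the sign of
$1-C$. In either case, $C\ge1$ at the maximum of $\delta$ and $C\le1$ at its
minimum. As $C\le\kappa$, this is impossible for $\kappa<1$. For
$\kappa\ge1$ we use that $A/B$ is strictly decreasing on $-\kappa\le Z\le0$.
It follows that $\max\delta^2\le1+\kappa\le\min\delta^2$, so $\Omega=\{L\}$.

For $\kappa=1$ the point $L$ lies on the fold, and the rate of convergence
must be checked separately. Here $j>0$ and $Y=(4+o(1))|Z|-(\sqrt2+o(1))j$.
The function $\Gamma=e+Z^2$ tends to zero and obeys
\[
\sigma\Gamma'=Y+(6+o(1))e,\qquad (Z^2/j^2)'=2\sigma\Gamma/j^2 .
\]
If $|Z|\ge j$ and $\Gamma\ge0$ held at some large $\rho$, both inequalities
would persist and $\Gamma$ would increase forever, which is impossible. So
$|Z|/j$ decreases whenever it exceeds $1$, and $Z=O(j)$. Then
$D\delta'=4-2\delta^2+O(j)$, so the convergence is exponential.

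The second alternative requires $\kappa<1$, and then the orbit crosses the
fold smoothly. At $\rho_1$ the function $Y$ takes the value
\[
Y_1=\kappa y\,(2-2\kappa-\chi).
\]
If $Y_1<0$, then (\ref{ep}) gives $e>0$ just before $\rho_1$, which is
incompatible with $Z^2\to0$. This excludes $\kappa\ge1$, because $\chi$ is
$\chi_h$ times a factor in $(0,1)$, and $\chi_h\ge2\sqrt{3\kappa}-2\kappa
>2-2\kappa$. The proof is thus complete for $\kappa\geq1$.

For $\kappa<1$ we have $\chi>0$ and $\chi'<0$, and $Y_1=0$ is excluded as
well. In that case $e$ and $Z$ would be $o(\rho_1-\rho)$, so that
\[
\sigma e'=\kappa y\,[\chi(\rho_1)-\chi]+o(\rho_1-\rho)<0 ,
\]
and again $e>0$ just before $\rho_1$. Hence $Y_1>0$ and
$Z\simeq-\sqrt{Y_1}(\rho_1-\rho)$. The endpoint is a fixed point of
(\ref{desing}) with eigenvalues $0$ and $\pm\sqrt{Y_1}/\sigma$, known as a
folded saddle \cite{SW}. The time parameter of (\ref{desing}) behaves as
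$(\sigma/\sqrt{Y_1})\ln(\rho_1-\rho)$, so the orbit lies on the strong
unstable curve of this point. On that curve $\sigma$ and $h=e/Z$ are
analytic, positive functions of $Z$. The equation $Z'=\sigma h$ therefore
continues the metric analytically to $Z>0$.

\medskip
\emph{It remains to show, for $\frac12\le\kappa<1$, that the orbit never
returns to the fold.} Here $L$ is a focus and $Z$ oscillates. We will prove
that each minimum of $Z$ is higher than the previous one.

At the crossing, $0<\chi<2(1-\kappa)$ and $w/C=2$. Hence $y<2$ by
(\ref{rad}), and $Z'^2=Y_1<4\kappa(1-\kappa)\le1$. Also $P>0$ there, since
this is equivalent to $D^2>y^2+2Cy$, and $D^2=12\kappa$. The function $P$
then stays positive while $Z\ge0$. At a first zero, (\ref{con}) would give
$\delta^2>A/(\kappa+\chi)>\frac43$, and so
$2P'=\delta(Z+\frac32\delta^2-\chi)>0$. For $0\le Z\le2$ we therefore have
\begin{equation}
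\tfrac12\delta^2<y<\delta^2+\tfrac12 .
\label{ybd}
\end{equation}
The first inequality is $P>0$. The second follows from (\ref{rad}), which
together with $A\le2B\le4C$ gives
\[
y(y-\delta^2)<\theta^2B(2-\delta^2)\le
\max\left(0,\delta^2-\tfrac12\delta^4\right)<\tfrac12\delta^2+\tfrac14 .
\]

We call a maximal interval on which $Z\geq0$ increases a rise, and one on
which it decreases a fall. If the inequalities
\begin{equation}
Z<2,\qquad y<2,\qquad Z'<1
\label{rise}
\end{equation}
hold at the start of a rise, they hold throughout it. To see this, consider
the first point at which one of them fails.

(i) Suppose that $Z=2$. Then $B>y$ and $w\ge2+2\kappa+y\ge Cy$, which
contradicts (\ref{rad}).

(ii) Suppose that $Z'=1$. We have $Y<1+2Z^2(1-Z)$, and by (\ref{ybd}) also
$2<\sigma^2<16$ and $\sigma^2-y-B>3Z+\frac12$. Then (\ref{Ep}) gives
\[
Z''<2Z(1-Z)+\frac2{\sigma^2}-\frac{9Z}\sigma-\frac3{2\sigma}<0 ,
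\]
which is impossible at a first failure.

(iii) Suppose that $y=2$. Then $\frac32<\delta^2<4$, and (\ref{yp}) gives
\[
\sigma y'\le4Z^2-6Z+6e-4(1-\kappa).
\]
If $Z\le2(1-\kappa)$, the right side is at most $Z(4Z+6h-8)$, which is
negative because $Z\le1$ and $h\le1/\sigma<\frac23$. If $Z>2(1-\kappa)$,
then $B>2$, and (\ref{rad}) gives
\[
Z-\tfrac12Z^2-e=2C-w>\tfrac14\delta^2(B-2)>\tfrac38(B-2).
\]
The right side is then less than $Z^2-\frac94Z+\frac12(1-\kappa)<Z^2-2Z\le0$.
In both cases $y'<0$, which is again impossible.

Now take a rise from $Z_\alpha$ to $Z_\beta$ that satisfies (\ref{rise}),
and compare it with the following fall at equal values of $Z<Z_\beta$. We
mark the two by $\uparrow$ and $\downarrow$, so that $e_\uparrow\ge0\ge
e_\downarrow$ and $\chi_\uparrow>\chi_\downarrow$. We claim that
\begin{equation}
\theta_\downarrow<\theta_\uparrow .
\label{order}
\end{equation}
At fixed $Z$ and $\theta$, Eq.~(\ref{con}) and $P>0$ show that $\chi$ is a
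decreasing function of $e$. Hence $\theta_\downarrow\ne\theta_\uparrow$, and
it is enough to check (\ref{order}) near $Z_\beta$. There it holds because
$\chi$ also increases with $\theta$ at fixed $Z$ and $e$. Indeed, at $e=0$
the variable $y$ increases with $\theta$, and (\ref{rad}) reads
\[
2C\chi=Zy+\frac{(Z+6\kappa)A}y-\frac{3A^2}{y^2}+A-2\kappa B ,
\]
which has positive $y$-derivative for $y\le2$.

At fixed $Z$, let $\Phi(\theta,E)$ be the expression (\ref{Ep}) for $E'$,
with $D=\theta Z+\sqrt{\theta^2Z^2+3A+4e}$. We need two inequalities:
\begin{equation}
\Phi(\theta_\uparrow,E_\uparrow)<\Phi(\theta_\downarrow,E_\uparrow),
\qquad\text{and}\qquad
\Phi(\theta_\downarrow,|E_\downarrow|)\le
\Phi(\theta_\downarrow,E_\downarrow)=E'_\downarrow
\quad\text{if }|Z'_\downarrow|\le1 .
\label{comp}
\end{equation}

For the first, lower $\theta$ at fixed $e=e_\uparrow\ge0$. This lowers $y<2$
and raises $W$, since for $\kappa\ge\frac12$
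\[
\frac{\partial W}{\partial y}\Big|_{e}
=-\frac{(3A+4e)(A+2e)}{2y^2}+2e+Zy+\frac{ZB}2
\le-\frac{3A^2-16Z-4ZB}8\le-\frac{3Z^4+4(2Z-3)(Z-1)}8<0 .
\]
Then raise $e$ to $E_\uparrow/\sigma_\downarrow$ at fixed $\theta$. By the
last form of $W$ in (\ref{Ep}), this does not lower $W$ or $2Zh^2$. The term
$-3\sigma E_\uparrow$ does not decrease either, because
$\sigma_\downarrow<\sigma_\uparrow$.

For the second, let $\theta,\sigma,\delta,D,y$ refer to the fall. From
(\ref{alg}), (\ref{rad}), $Z'\ge-1$ and $2\sigma\le2+\frac12\sigma^2$ we get
\[
(\delta D-2)\left(\sigma-\frac{2Z}\sigma\right)>B\delta^2+2A-2\sigma
\ge2Z^2-2Z+6\kappa-2>0 .
\]
Thus $\delta D>2$, and $D^2=3A+2Z(\delta D+2Z')/\sigma\ge3A$. In particular,
$D$ is the root used in the definition of $\Phi$. Let $D_\pm$ and $\Phi_\pm$
be the values at $E=\pm|E_\downarrow|$, so that $D_-=D$, and let $\bar
y=\frac12\theta(D_++D_-)$. Concavity of the square root and (\ref{order})
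give $y\le\bar y<y_\uparrow<2$. We have
\[
4\theta|e|=(D_+-D_-)(\bar y-\theta^2Z),\qquad
2D_+D_-\le D_+^2+D_-^2=6A+4Z\bar y .
\]
Inserting these relations in (\ref{Ep}) yields
\[
\theta(\Phi_--\Phi_+)\ge(D_+-D_-)f(\bar y),\qquad
f(v)=v\left(5C+\tfrac32\delta^2-v\right)-2A-\tfrac32Z\delta^2 .
\]
By (\ref{ybd}), $\bar y+y<\frac52+\delta^2$, so $f(\bar y)\ge f(y)$. Using
$2A\le4w<\sigma^2y-B\delta^2$ and then (\ref{ybd}) again,
\[
f(y)>\left(y-\tfrac12\delta^2\right)(Z-y)+\kappa(y+2\delta^2)
\ge\tfrac12y-y^2+\delta^2\left(1+\tfrac12y\right).
\]
The last expression is positive for $y\le\frac12$. For $\frac12<y<2$ it
exceeds $\frac14(2y-1)(2-y)>0$. This proves (\ref{comp}).

We apply (\ref{comp}) to $u(Z)=E_\downarrow^2-E_\uparrow^2$, which satisfies
\[
\frac{du}{dZ}=2Z(E'_\downarrow-E'_\uparrow),\qquad u(Z_\beta)=0 .
\]
Near $Z_\beta$, the function $\Phi$ is Lipschitz in $E$. So (\ref{comp})
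gives $-du/dZ\le{\rm const}\cdot Zu/E_\uparrow$ wherever $u\ge0$. Since
$\int Z\,dZ/E_\uparrow=\int d\rho$ is finite, Gronwall's inequality shows
that $u\le0$ near $Z_\beta$. At a zero of $u$ below $Z_\beta$, (\ref{rise})
and (\ref{comp}) would give $du/dZ>0$, making $u$ positive just above it.
Hence $u<0$ along the fall for as long as $Z>Z_\alpha$.

The fall can neither reach $Z_\alpha$ nor tend to it. If it did, $E_\uparrow$,
$E_\downarrow$ and $Zh^2$ would all tend to zero there, while (\ref{order})
would remain strict by the argument given above. The first inequality in
(\ref{comp}) would then give $du/dZ>0$ just above $Z_\alpha$. This is
incompatible with $u<0$ and $u(Z_\alpha)=0$. If the fall ends at finite
$\rho$, it does so with $Z'=0$ and $y_\downarrow<y_\uparrow<2$, so the next
rise again satisfies (\ref{rise}).

The first rise starts at the fold and satisfies (\ref{rise}). By induction,
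$Z$ is bounded away from zero once the orbit has left the fold, and $Z<2$
and $\delta^2<4$ throughout. The criterion (\ref{crit}) shows that the orbit
converges to $L$. This completes the proof.

\medskip
Some properties of the new black holes follow directly from their horizon
data. Changing $r_+$ at fixed $a$ amounts to a Lifshitz rescaling, so the
Hawking temperature is proportional to $r_+^z$. The Wald entropy \cite{Wald}
is
\[
S_W=\frac{\pi r_+}{2G}\left[1+\frac1{2m^2}\left(\frac{N''}N-2C\right)\right]_{\rho=0}
=\frac{\pi r_+}{2G}\left(2-\frac a\kappa-\frac3a\right).
\]
For $\kappa=\frac13$ and $a=1$ this is $-2\pi r_+/G$, the known value for
the solution of \cite{AGGH} (see \cite{GL}). The double Wick rotation of
\cite{GTT} turns each of our black holes into a smooth soliton with exponent
$1/z$. Hence NMG has Lifshitz solitons for every exponent in $(0,1)$ other
than $1/z_0$, whereas only the exponent $1/3$ was known.

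The analysis also shows one respect in which $z=3$ is special. The solution
of \cite{AGGH} has $Z_h=0$, so its horizon lies on the fold itself. For a
regular horizon on the fold, $e=Zh$ is $O(\rho^4)$, so $Y_h$ must vanish.
With $a=\sqrt{3\kappa}$ we have $Y_h=4\kappa a(1-a)$, which selects
$\kappa=\frac13$, that is, $z=3$. There is no conflict with the theorem of
\cite{AHJ}, which implies that none of the new solutions has $FH\equiv1$.

Several questions remain open. We have not obtained the solutions in closed
form, counted them, or studied their stability, and we have not considered
black holes with $z<1$. Our boundary conditions are those of \cite{AGGH},
which allow every decaying mode around $L$. Whether a stronger fall-off
singles out the closed-form black hole at $z=3$ is a separate question, and
one that matters for the holographic interpretation of the parameter $a$.

\begin{thebibliography}{99}

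\bibitem{Kachru} S.~Kachru, X.~Liu and M.~Mulligan,
Phys.\ Rev.\ D {\bf 78}, 106005 (2008), arXiv:0808.1725.

\bibitem{NMG} E.~A.~Bergshoeff, O.~Hohm and P.~K.~Townsend,
Phys.\ Rev.\ Lett.\ {\bf 102}, 201301 (2009), arXiv:0901.1766.

\bibitem{AGGH} E.~Ay\'on-Beato, A.~Garbarz, G.~Giribet and M.~Hassa\"ine,
Phys.\ Rev.\ D {\bf 80}, 104029 (2009), arXiv:0909.1347.

\bibitem{BTZ} M.~Ba\~nados, C.~Teitelboim and J.~Zanelli,
Phys.\ Rev.\ Lett.\ {\bf 69}, 1849 (1992), hep-th/9204099.

\bibitem{NMGII} E.~A.~Bergshoeff, O.~Hohm and P.~K.~Townsend,
Phys.\ Rev.\ D {\bf 79}, 124042 (2009), arXiv:0905.1259.

\bibitem{OTT} J.~Oliva, D.~Tempo and R.~Troncoso,
JHEP {\bf 07}, 011 (2009), arXiv:0905.1545.

\bibitem{CHO} F.~Correa, M.~Hassa\"ine and J.~Oliva, arXiv:1403.6479.

\bibitem{EMG} M.~Chernicoff, G.~Giribet, N.~Grandi and J.~Oliva,
JHEP {\bf 08}, 087 (2018), arXiv:1806.06254.

\bibitem{AGGH2} E.~Ay\'on-Beato, A.~Garbarz, G.~Giribet and M.~Hassa\"ine,
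JHEP {\bf 04}, 030 (2010), arXiv:1001.2361.

\bibitem{AHJ} E.~Ay\'on-Beato, M.~Hassa\"ine and M.~M.~Ju\'arez-Aubry,
Phys.\ Rev.\ D {\bf 90}, 044026 (2014), arXiv:1406.1588.

\bibitem{GL} G.~Giribet and E.~Lavia, ``The mass of a Lifshitz black hole,''
arXiv:2105.11170.

\bibitem{SWY} J.~A.~Smoller, A.~G.~Wasserman and S.-T.~Yau,
Commun.\ Math.\ Phys.\ {\bf 154}, 377 (1993).

\bibitem{BFM} P.~Breitenlohner, P.~Forg\'acs and D.~Maison,
Commun.\ Math.\ Phys.\ {\bf 163}, 141 (1994).

\bibitem{DT} U.~H.~Danielsson and L.~Thorlacius,
JHEP {\bf 03}, 070 (2009), arXiv:0812.5088.

\bibitem{BBP} G.~Bertoldi, B.~A.~Burrington and A.~Peet,
Phys.\ Rev.\ D {\bf 80}, 126003 (2009), arXiv:0905.3183.

\bibitem{LPPV} H.~L\"u, Y.~Pang, C.~N.~Pope and J.~F.~V\'azquez-Poritz,
``AdS and Lifshitz black holes in conformal and Einstein-Weyl gravities,''
arXiv:1204.1062.

\bibitem{Hyun} S.~Hyun, J.~Jeong, S.-A.~Park and S.-H.~Yi,
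``Scaling symmetry and scalar hairy Lifshitz black holes,''
arXiv:1507.03574.

\bibitem{SW} P.~Szmolyan and M.~Wechselberger,
J.\ Differential Equations {\bf 177}, 419 (2001).

\bibitem{Wald} R.~M.~Wald, Phys.\ Rev.\ D {\bf 48}, R3427 (1993),
gr-qc/9307038.

\bibitem{GTT} H.~A.~Gonz\'alez, D.~Tempo and R.~Troncoso,
JHEP {\bf 11}, 066 (2011), arXiv:1107.3647.

\end{thebibliography}

\end{document}
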